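\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\N}{{\mathbb N}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\tef}{transcendental entire function}
\newcommand{\mconn}{multiply connected}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\wind}{wind}
\DeclareMathOperator{\inter}{int}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{Spiders' webs with and without Jordan curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For many {\tef}s the escaping set and the Julia set are spiders' webs, but the loops of a spider's web are not required to be curves. We show that the loops can be taken to be Jordan curves for several of the main classes of such functions, including the functions of order less than $1/2$ that satisfy a standard regularity condition. We also show that this is false in general: there is a {\tef} whose Julia set, escaping set and fast escaping set are spiders' webs and contain no arc. Both proofs compare the diameter of a curve with the number of times that its image under an iterate winds round the origin.
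\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a {\tef}, with iterates $f^n$, $n\ge 0$. The plane splits into the {\it Fatou set} $F(f)$, which is the largest open set where the iterates form a normal family, and the {\it Julia set} $J(f)=\C\setminus F(f)$. We refer to~\cite{wB93} for the basic theory. The {\it escaping set}
\[
I(f)=\{z: f^n(z)\to\infty \text{ as } n\to\infty\}
\]
was first studied in general by Eremenko~\cite{E}. Write $M(r)=\max_{|z|=r}|f(z)|$ and, throughout the paper, let $R>0$ be any number such that $M(r)>r$ for $r\ge R$. The {\it fast escaping set} (see~\cite{BH} and~\cite{RS12}) is $A(f)=\bigcup_{n\ge0}f^{-n}(A_R(f))$, where
\[
A_R(f)=\{z:|f^n(z)|\ge M^n(R),\text{ for } n\ge 0\}.
\]

Following Rippon and Stallard~\cite{RS12}, we call a connected set a {\it spider's web} if it contains the boundaries of an increasing sequence of bounded simply connected domains whose union is $\C$. They showed that if $A_R(f)$ is a spider's web and $f$ has no {\mconn} Fatou components, then all of the sets
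\begin{equation}\label{sets}
\begin{gathered}
A_R(f),\quad A(f),\quad I(f),\quad J(f),\\
A_R(f)\cap J(f),\quad A(f)\cap J(f),\quad I(f)\cap J(f)
\end{gathered}
\end{equation}
are spiders' webs. It is known that $A_R(f)$ is a spider's web for functions of regular growth that have either order less than $1/2$, or finite order and Fabry gaps~\cite[Theorem~1.9]{RS12}, and also for many Poincar\'e functions~\cite{MP}.

This paper is about whether spiders' webs contain closed curves, as their name suggests. A spider's web is a {\it Jordan spider's web} if the domains in the definition can be taken to be Jordan domains. If $f$ has a {\mconn} Fatou component, then $I(f)$ contains arbitrarily large circles and is a Jordan spider's web. Bergweiler and Rempe observed that they knew of no other function for which $I(f)$ has this property; see the discussion leading to~\cite[Question~7.51]{BR}. Very recently, Pardo-Sim\'on and Sixsmith~\cite[Theorem~1.4]{PS} constructed one. Their function has order zero and is close to a monomial near each of a sequence of circles.

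Two problems remain, and to our knowledge both have been open. Are the spiders' webs of the classes of functions listed above Jordan spiders' webs? And if one of the sets in~\eqref{sets} is a spider's web, must it always be a Jordan spider's web?

Our first result gives a positive answer to the first question when regular growth is taken to mean that
\begin{equation}\label{reg}
\liminf_{r\to\infty}\frac{\log M(cr)}{\log M(r)}>1,\quad\text{for some } c>1.
\end{equation}
Recall that the {\it order} of $f$ is $\limsup_{r\to\infty}\log\log M(r)/\log r$, and that $f$ has {\it Fabry gaps} if $f(z)=\sum a_jz^{n_j}$ with $n_j/j\to\infty$. Also, $f$ is a {\it Poincar\'e function} of a polynomial $p$ of degree at least~2 if $f(\lambda z)=p(f(z))$, for some $\lambda$ with $|\lambda|>1$.

\begin{theorem}\label{positive}
Let $f$ be a {\tef} and suppose that one of the following holds:
\begin{itemize}
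\item[(a)] $f$ has order less than $1/2$ and satisfies~\eqref{reg};
\item[(b)] $f$ has finite order and Fabry gaps, and satisfies~\eqref{reg};
\item[(c)] $f$ is a Poincar\'e function of a polynomial and $A_R(f)$ is a spider's web.
\end{itemize}
Then $f$ has no {\mconn} Fatou components and each of the sets in~\eqref{sets} is a Jordan spider's web.
\end{theorem}

The answer to the second question is negative for all of these sets at once.

\begin{theorem}\label{negative}
There is a {\tef} $f$ such that
\begin{itemize}
\item[(a)] each of the sets in~\eqref{sets} is a spider's web, and in particular is connected;
\item[(b)] $I(f)\subset J(f)$ and $J(f)$ contains no arc, so none of these sets is a Jordan spider's web;
\item[(c)] $F(f)$ is the grand orbit of a single wandering domain.
\end{itemize}
\end{theorem}

{\it Remarks}\;\;1. Theorem~\ref{positive} part~(a) applies whenever $\log M(r)/r^\rho$ is bounded away from $0$ and $\infty$ for large $r$, where $0<\rho<1/2$. An example is the function $\frac12(\cos z^{1/4}+\cosh z^{1/4})$, whose spider's web is pictured in~\cite{RS12}. By~\cite{MP}, part~(c) applies to the linearising map of $p$ at any repelling fixed point that is a singleton component of $J(p)$.

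2. Rottenfu{\ss}er, R\"uckert, Rempe and Schleicher~\cite[Theorem~8.4]{RRRS} found a {\tef} whose Julia set contains no arc, and further examples were given by Rempe~\cite{Re16} and by Benitez and Rempe~\cite{BeR}. Those Julia sets have uncountably many components. Theorem~\ref{negative} seems to give the first connected Julia set, and the first connected escaping set, that contains no arc. By a theorem of Osborne~\cite{Os}, our Julia set is nevertheless locally connected at a dense set of points.

3. We have no upper bound for the growth of the function in Theorem~\ref{negative}, and we do not know whether there is such a function of finite order. Also, our results do not cover the functions in~\cite{Ev} and~\cite{Re24}, for which $I(f)$ is a spider's web but $A_R(f)$ is not.

4. Rippon and Stallard~\cite{RS13} showed, for functions with negative zeros, that a long curve on which $|f|$ is neither large nor small has an image that winds many times round~$0$. Lemma~\ref{small} below is a statement of this type for iterates, with a different proof that needs no symmetry. The construction of wandering domains by successive approximation goes back to Eremenko and Lyubich~\cite{EL}; see also~\cite{MRW}.\\

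The paper is organised as follows. Section~2 contains the statements of three results: Theorem~\ref{winding}, on the winding of level curves; Theorem~\ref{general}, from which we deduce Theorem~\ref{positive}; and Theorem~\ref{barrier}, on polynomials. These are proved in Sections~3,~4 and~5, respectively. Section~6 gives the approximation results needed for Theorem~\ref{negative}, which is proved in Section~7.

\section{Methodology}

In this section we state the three theorems on which our proofs rest. The first two show that the curves we need exist because certain level curves wind round the origin rather little. The third, which is proved using curves that wind round the origin very many times, will allow us to destroy all arcs.

We first fix some notation. We write $D(a,r)=\{z:|z-a|<r\}$, $D(r)=D(0,r)$ and $A(r_1,r_2)=\{z:r_1<|z|<r_2\}$, and a bar denotes closure. A {\it path} is a continuous map from a compact interval to $\C$, and we use the same symbol for its image. {\it Disjoint subpaths} are restrictions of a path to pairwise disjoint closed intervals. If a path $\alpha$ avoids $0$, then $\wind\alpha$ denotes the difference between the largest and smallest values of a continuous branch of $\arg z$ along $\alpha$.

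For $n\ge0$ and $e^x>|f^n(0)|$, let $G_n(x)$ be the component of $\{z:|f^n(z)|<e^x\}$ that contains $0$, and put $G(x)=G_1(x)$. These domains are simply connected. If $G(x)$ is bounded, then $f:G(x)\to D(e^x)$ is a proper map. We denote its degree by $d(x)$, so $G(x)$ contains $d(x)$ zeros and $d(x)-1$ critical points of $f$, counted with multiplicity. We call $x$ {\it regular} if $f$ has no critical value of modulus $e^x$, which excludes only countably many $x$. If $x$ is regular and $G(x)$ is bounded, then $\partial G(x)$ is an analytic Jordan curve.

We also record some known results. Part~(a) is from \cite[Theorems~1.4 and~1.5, and Section~7]{RS12}. Part~(b) is due to Baker \cite[Theorem~3.1]{iB84} and Zheng~\cite{Z}.

\begin{lemma}\label{known}
Let $f$ be a {\tef}.
\begin{itemize}
\item[(a)] If $A_R(f)^c$ has a bounded component, then $A_R(f)$, $A(f)$ and $I(f)$ are spiders' webs, and so is $A_{R'}(f)$ for $R'>R$. If, in addition, $f$ has no {\mconn} Fatou components, then all the sets in~\eqref{sets} are spiders' webs.
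\item[(b)] If $U$ is a {\mconn} Fatou component, then $f^n\to\infty$ uniformly in $U$ and, for large $n$, the set $f^n(U)$ contains an annulus $A(t_n,t_n')$, where $t_n'/t_n\to\infty$.
\end{itemize}
\end{lemma}

\begin{theorem}\label{winding}
Let $f$ be a {\tef} of finite order, and let $K>1$ and $\eta>0$. Then the following holds for all sufficiently large $r$.

If $b>\log M(r)$ and $G(b+2)\subset D(Kr)$, then there is a set $X\subset(b,b+1)$ of regular numbers, of measure at least $2/3$, such that
\[
\wind\alpha\le\eta\log r
\]
whenever $x\in X$ and $\alpha$ is a path that goes once round $\partial G(x)$, in the positive direction.
\end{theorem}

The {\it lower logarithmic density} of a measurable set $E\subset[1,\infty)$ is
\[
\liminf_{t\to\infty}\frac1{\log t}\int_{E\cap[1,t]}\frac{dr}r\,,
\]
and the upper logarithmic density is defined similarly.

\begin{theorem}\label{general}
Let $f$ be a {\tef} of finite order. Suppose that there exist $k>2$, $K>1$ and a set $E$ of lower logarithmic density greater than $2/k$ such that
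\begin{equation}\label{hyp}
G(k\log M(r))\subset D(Kr),\quad\text{for } r\in E.
\end{equation}
Then
\begin{itemize}
\item[(a)] $A_R(f)$, $A(f)$ and $I(f)$ are Jordan spiders' webs;
\item[(b)] if $f$ has no {\mconn} Fatou components, then all the sets in~\eqref{sets} are Jordan spiders' webs.
\end{itemize}
\end{theorem}

Theorem~\ref{positive} follows quickly from this result, as we now show.

\begin{proof}[Proof of Theorem~\ref{positive}]
In cases~(a) and~(b) there exist $\kappa,\delta\in(0,1)$ such that
\[
\min_{|z|=t}\log|f(z)|\ge\kappa\log M(t)
\]
for all $t$ in a set of lower logarithmic density at least $\delta$. This follows from Barry's $\cos\pi\rho$ theorem~\cite{Ba} in case~(a), and from a theorem of Fuchs~\cite{Fu} in case~(b). Take $k>2/\delta$. By~\eqref{reg}, there exists $K>1$ such that $\kappa\log M(Kr)\ge k\log M(r)$ for all large $r$. Putting $t=Kr$, we obtain~\eqref{hyp}.

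In case~(c), let $q$ be the degree of $p$ and define $\rho$ by $|\lambda|^\rho=q$. The functional equation gives $\log M(|\lambda|r)=q\log M(r)+O(1)$, so \eqref{reg} holds and $\log M(r)=O(r^\rho)$. Since $A_{R'}(f)$ is a spider's web on which $|f|\ge M(R')$, for all $R'>R$, each $G(x)$ is bounded. Fix $x$ so large that $\log|p^j(w)|\ge q^j$, for $|w|=e^x$ and $j\ge0$. Then $\log|f|\ge q^j$ on $\lambda^j\partial G(x)$, so $G(q^j)\subset\lambda^jG(x)$ for large $j$. Hence $\diam G(y)=O(y^{1/\rho})$ as $y\to\infty$. Thus \eqref{hyp} holds for all large $r$, with $k=3$ and a suitable $K$.

It remains to check that~\eqref{reg} excludes {\mconn} Fatou components, a fact that goes back to~\cite{Z}. If there were such a component, then $|f|>1$ on the annuli in Lemma~\ref{known} part~(b), for large $n$. Put $s_n=\sqrt{t_nt_n'}$. By Harnack's inequality, a subsequence of the functions $\log|f(s_nz)|/\log M(s_n)$ converges locally uniformly to a positive harmonic function in $\C\setminus\{0\}$. Any such function is constant, and this contradicts~\eqref{reg}.
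\end{proof}

The function in Theorem~\ref{negative} will be a limit of polynomials. We say that a triple $(P,s,\Delta)$ is {\it admissible} if
\begin{itemize}
\item $P$ is a polynomial of degree at least 2, all of whose critical points tend to $\infty$ under iteration;
\item the critical values of $P$ and the set $P^{-1}(\overline D(s))$ lie in $D(s/2)$;
\item $\Delta$ is a closed disc of radius 1 in $D(s/2)\setminus P^{-1}(\overline D(s))$.
\end{itemize}
The first condition implies that the set of points with bounded orbit under $P$ is totally disconnected and equal to $J(P)$; see \cite[Section~III.4]{CG}. Our third theorem provides a topological disc whose preimages can be avoided only by paths that oscillate a great deal.

\begin{theorem}\label{barrier}
Let $(P,s,\Delta)$ be admissible, and let $n\in\N$ and $0<\eps\le1$. Then there exist $T\in\N$, a Jordan domain $V$ with $\overline D(s/2)\subset V$ and $\overline V\subset D(s)$, and a closed Jordan domain $B\subset V\setminus P^{-1}(\overline V)$ such that
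\begin{itemize}
\item[(a)] $B$ contains $\Delta$ and meets the forward orbit of each critical value of $P$;
\item[(b)] every path in $D(s/2)$ of diameter at least $\eps$ that does not meet $\bigcup_{t=0}^TP^{-t}(B)$ has $n$ disjoint subpaths of diameter at least $\eps/10$.
\end{itemize}
\end{theorem}

{\it Remark}\;\;It is essential for our application that the lower bound $\eps/10$ depends on neither $P$ nor $n$.

\section{Proof of Theorem~\ref{winding}}

We use the length--area method in the following form, both here and in Section~4.

\begin{lemma}\label{LA}
Let $g$ be a non-constant entire function, and let $\omega(z)$ be either $1$ or $1/|z|$. For a union of analytic arcs $\alpha$, put
\[
{\mathcal E}(\alpha)=\int_\alpha\omega^2\,|g/g'|\,|dz|.
\]
Then, for each Borel set $Y$,
\begin{equation}\label{coarea}
\int_{\R}{\mathcal E}(Y\cap\{\log|g|=x\})\,dx=\int_0^{2\pi}{\mathcal E}(Y\cap\{\arg g=\theta\})\,d\theta=\iint_Y\omega^2,
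\end{equation}
and
\begin{equation}\label{CS}
\Bigl(\int_\alpha\omega\,|dz|\Bigr)^2\le{\mathcal E}(\alpha)\int_\alpha|g'/g|\,|dz|.
\end{equation}
\end{lemma}
\begin{proof}
The gradients of $\log|g|$ and $\arg g$ have length $|g'/g|$, so \eqref{coarea} is the coarea formula. The Cauchy--Schwarz inequality gives~\eqref{CS}.
\end{proof}

The idea behind Theorem~\ref{winding} is that a level curve that winds a great deal must have a long thin inlet, at the end of which $\log|f|$ exceeds $x$ by very little. For most $x$, however, $\log|f|$ takes the value $x+1$ near every point of the curve.

We apply Lemma~\ref{LA} with $g=f$, $\omega(z)=1/|z|$ and $Y=A(r,Kr)$, so $\iint_Y\omega^2=2\pi\log K$. Let $X$ be the set of regular $x\in(b,b+1)$ such that ${\mathcal E}(\partial G(x))\le6\pi\log K$. By~\eqref{coarea}, $X$ has measure at least $2/3$. Fix $x\in X$. By~\eqref{coarea} again, there exists $\theta$ such that ${\mathcal E}(Y\cap\{\arg f=\theta\})\le\log K$ and $f$ has no non-zero critical value of argument $\theta$.

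We now work in the variable $\zeta=\log z$. Let $\Gamma=\exp^{-1}(\partial G(x))$. This is a $2\pi i$-periodic simple curve, which we orient from $-i\infty$ to $i\infty$, and it lies in the strip $\log r<\Re\zeta<\log Kr$. Let $\Omega$ be the domain to the right of $\Gamma$, and put
\[
h(\zeta)=\log|f(e^\zeta)|-x.
\]
We call $p\in\Gamma$ a {\it marked point} if $\arg f(e^p)=\theta$. From each marked point $p$, a curve on which $\arg f(e^\zeta)$ is constant runs through $\Omega$ to a point $p'$ with $h(p')=1$. The image of this curve under $\exp$ lies in $G(b+2)\setminus G(x)\subset Y$. By~\eqref{CS}, these curves, and also the arcs of $\Gamma$ between consecutive marked points, have length at most $C=2\pi\sqrt{3\log K}$.

Let $N=\lfloor\frac13\eta\log r\rfloor$.

\begin{lemma}\label{ray}
If $r$ is sufficiently large, depending only on $f$, $K$ and $\eta$, then for each marked point $p$ the component $U$ of $\Omega\cap\{\zeta:|\Im(\zeta-p')|<N\}$ that contains $p'$ contains a horizontal ray.
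\end{lemma}
\begin{proof}
Suppose not. Then $U$ lies in the strip $\log r<\Re\zeta<\log Kr$. We claim that $\exp$ is injective on $U$. Otherwise, some path in $U$ projects to a closed curve outside $\overline{G(x)}$ with non-zero winding number about $0$, and hence about every point of $\overline{G(x)}$. A point of this path with greatest real part then lies to the right of the whole of $\Gamma$, so it is the start of a horizontal ray in $U$. This proves the claim, and it follows that $\area U\le2\pi\log K$.

Write $y=|\Im(\zeta-p')|$. Let $\phi=\max\{h,0\}$ in $U$ and $\phi=0$ in the rest of the strip $\{y<N\}$. Since $h=0$ on $\Gamma$, the function $\phi$ is continuous and subharmonic in this strip, and $\phi\le\log M(Kr)$. For $0\le j\le N$, let $m_j$ be the supremum of $\phi$ over the points of the strip with $y\le j$, and let $a_j$ be the area of $U\cap\{j-1<y<j+1\}$. For $j<N$, the value $m_j$ is attained at a point where $y=j$, by the maximum principle. The mean value inequality on the disc of radius 1 about this point gives $m_j\le a_jm_{j+1}/\pi$. Since $\sum_ja_j\le4\pi\log K$, the inequality of the arithmetic and geometric means gives
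\[
1=\phi(p')\le m_0\le\left(\frac{4\log K}{N}\right)^N\log M(Kr).
\]
The right-hand side tends to $0$ as $r\to\infty$, because $f$ has finite order, so we have a contradiction.
\end{proof}

Thus each marked point $p$ is joined to $\infty$ by a simple curve $\sigma_p$ in $\Omega$ that ends in a horizontal ray and lies in the strip $|\Im(\zeta-p)|\le N+C$. This curve divides $\Omega$ into two domains. One of them is adjacent to the part of $\Gamma$ that follows $p$, and the other contains all points of large real part below the ray. So, if $q$ is a marked point that follows $p$, then
\[
\Im p-\Im q\le2(N+C),
\]
since otherwise $\sigma_q$ would pass from the first domain to the second without meeting~$\sigma_p$.

Hence $\Im\zeta-\Im\zeta'\le2N+4C$ for all $\zeta,\zeta'\in\Gamma$ such that $\zeta'$ follows $\zeta$. If $\zeta'$ lies between $\zeta$ and $\zeta+2\pi i$ on $\Gamma$, then we can also apply this estimate to $\zeta'$ and $\zeta+2\pi i$, to obtain
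\[
|\Im\zeta-\Im\zeta'|\le2N+4C+2\pi\le\eta\log r,
\]
for large $r$. This proves Theorem~\ref{winding}.

\section{Proof of Theorem~\ref{general}}

As in~\cite{PS}, we obtain closed curves as limits of preimages of circles. Here, however, $f$ need not resemble a monomial near any circle. Instead, we use the large number of circles available at each step to select a thin annulus containing few critical points. We show that a path of appreciable diameter in this annulus has an image that winds many times round~$0$, and we compare this with Theorem~\ref{winding}.

\begin{lemma}\label{radii}
There are positive constants $c_1$ and $C_1$, and an unbounded set $E'\subset E$, such that the following hold for all large $r\in E'$, with $\ell=\log M(r)$.
\begin{itemize}
\item[(a)] For $2\ell\le x\le k\ell$, we have
\[
\overline D(r)\subset G(x)\subset D(Kr)\quad\text{and}\quad \ell/\log K\le d(x)\le C_1\ell.
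\]
\item[(b)] The interval $[2\ell,k\ell]$ contains at least $c_1\ell$ disjoint intervals of the form $[\log s-1,\log(Ks)+1]$, where $s\in E'$.
\end{itemize}
\end{lemma}
\begin{proof}
Since $f$ has finite order, for a fixed large $t_0$ we have
\[
\int_{t_0}^t\log\frac{\log M(eKr)}{\log M(r)}\,\frac{dr}r\le\log(eK)\log\log M(eKt)=O(\log t).
\]
So the set where $\log M(eKr)>C_0\log M(r)$ has upper logarithmic density $O(1/\log C_0)$. Let $E'$ be obtained by removing this set from $E$, with $C_0$ so large that $E'$ still has lower logarithmic density greater than $2/k$. For large $\ell$, the part of $\{\log s:s\in E'\}$ in $[2\ell+1,k\ell-\log K-1]$ then has measure at least a fixed positive multiple of $\ell$. Choosing a maximal subset whose points are at least $\log K+3$ apart, we obtain~(b).

The inclusions in~(a) follow from~\eqref{hyp} and the fact that $x>\ell$. By Jensen's formula, $d(x)\le\log M(eKr)+O(1)\le C_1\ell$. Finally, in $G(x)$ the function $x-\log|f|$ is the sum of $d(x)$ Green's functions of $G(x)$. Each is at most the Green's function of $D(Kr)$ with the same pole, whose mean over $|z|=r$ is at most $\log K$. Hence $\ell\le x-\ell\le d(x)\log K$.
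\end{proof}

Now put
\begin{equation}\label{constants}
\nu=\lceil3C_1/c_1\rceil\quad\text{and}\quad\eta=\frac1{(\nu+1)^2k\log K}\,.
\end{equation}
Take a large $r_0\in E'$, and put $u_0=\log r_0-\frac12$ and $v_0=\log(Kr_0)+\frac12$. We shall choose $r_n\in E'$, $u_n$ and $v_n$ such that, for $n\ge0$,
\begin{equation}\label{uv}
\begin{gathered}
\log r_n-1<u_n<\log r_n,\qquad \log(Kr_n)<v_n<\log(Kr_n)+1,\\
|f^n(0)|<e^{u_n}.
\end{gathered}
\end{equation}
We write $\ell_n=\log M(r_n)$ and $Y_n=\overline{G_n(v_n)}\setminus G_n(u_n)$ and, for $n\ge1$,
\[
B_n=\overline{G(v_n)}\setminus G(u_n),\qquad a_n=\frac{3\area Y_{n-1}}{c_1\ell_{n-1}}\,.
\]
Also, ${\mathcal E}_n$ denotes the quantity in Lemma~\ref{LA} for $g=f^n$ and $\omega=1$.

\begin{lemma}\label{annuli}
If $r_0$ is sufficiently large, then these choices can be made so that, for $n\ge1$,
\begin{itemize}
\item[(i)] $u_n$ and $v_n$ are regular, they lie in $[2\ell_{n-1},k\ell_{n-1}]$, and $d(v_n)-d(u_n)\le\nu$;
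\item[(ii)] $Y_n\subset Y_{n-1}$, and $f^{n-1}:Y_n\to B_n$ is an unbranched covering of closed annuli;
\item[(iii)] $\area Y_n\le a_n$ and ${\mathcal E}_n(\partial Y_n)\le6a_n$;
\item[(iv)] $\wind\alpha\le\eta\log r_{n-1}$ whenever $\alpha$ goes once round $\partial G(u_n)$.
\end{itemize}
\end{lemma}
\begin{proof}
Suppose that the choices have been made up to index $n-1$, and write $\ell=\ell_{n-1}$. We first note that the restriction of $f^{n-1}$ to $Y_{n-1}$ has at most $\nu$ critical values. This is trivial for $n=1$. For $n\ge2$ it follows from~(ii), since $f$ has at most $\nu$ critical points in $B_{n-1}$, by~(i).

Let $2\ell\le x\le k\ell$. By~\eqref{uv} and Lemma~\ref{radii}, we have $\overline D(e^{u_{n-1}})\subset G(x)$ and $\overline{G(x)}\subset D(e^{v_{n-1}})$. In particular, $f^{n-1}(0)\in G(x)$. Hence $|f^n(0)|<e^x$, the domain $G_n(x)$ is the component of $f^{-(n-1)}(G(x))$ that contains $0$, and
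\begin{equation}\label{nested}
\overline{G_{n-1}(u_{n-1})}\subset G_n(x)\subset\overline{G_n(x)}\subset G_{n-1}(v_{n-1}).
\end{equation}

Let $N\ge c_1\ell$ be the number of intervals given by Lemma~\ref{radii} part~(b), with $r=r_{n-1}$. With each of these intervals $[b,b']$ we associate the sets
\[
B^*=G(b')\setminus G(b)\quad\text{and}\quad Y^*=G_n(b')\setminus G_n(b)\subset Y_{n-1}.
\]
The sets $B^*$ are pairwise disjoint, as are the sets $Y^*$. So at most $N/3$ of the intervals have $\area Y^*>a_n$. Since $d(k\ell)\le C_1\ell$, at most $N/3$ of them have $d(b')-d(b)>\nu$. For at most $\nu$ of them, $B^*$ contains a critical value of $f^{n-1}|_{Y_{n-1}}$. As $\ell$ is large, some interval $[b,b']=[\log s-1,\log(Ks)+1]$ has none of these three properties. We put $r_n=s$, and note that
\begin{equation}\label{growth}
r_n\ge M(r_{n-1})^2>r_{n-1}.
\end{equation}

For $b<x<b'$ we have $\partial G_n(x)\subset Y^*$. So, by~\eqref{coarea}, the inequality ${\mathcal E}_n(\partial G_n(x))\le3a_n$ holds for all $x\in(b,b')$ outside a set of measure at most $1/3$. Choose regular numbers $u_n\in(b,b+1)$ and $v_n\in(b'-1,b')$ that satisfy this inequality, with $u_n$ in the set $X$ given by Theorem~\ref{winding} for $r=r_{n-1}$. Then \eqref{uv}, (i), (iii) and~(iv) hold, and $Y_n\subset Y^*\subset Y_{n-1}$.

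Finally, let $Y$ be the component of $f^{-(n-1)}(B_n)$ that contains $\partial G_n(u_n)$. It does not meet $\partial Y_{n-1}$, so it lies in $Y_{n-1}$. Since $B_n\subset B^*$, the map $f^{n-1}:Y\to B_n$ is an unbranched covering. Thus $Y$ is a closed annulus with inner boundary $\partial G_n(u_n)$, and its outer boundary is mapped to $\partial G(v_n)$. The domain inside the outer boundary is therefore $G_n(v_n)$. Hence $Y=Y_n$, which proves~(ii).
\end{proof}

Let $\gamma_n=\partial G_n(u_n)$, which is a Jordan curve, and let $d_n=d(u_n)$, for $n\ge1$. By taking $r_0$ large, we may assume that $d_n\ge2(\nu+1)$ and $\area Y_n\le\frac14\area Y_{n-1}$, for $n\ge1$.

Next we cut $Y_n$ into cells. Fix $n\ge1$. By~\eqref{coarea}, there exists $\theta$ such that $f^n$ has no non-zero critical value of argument $\theta$ and
\begin{equation}\label{theta}
{\mathcal E}_n(Y_n\cap\{\arg f^n=\theta\})\le a_n.
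\end{equation}
Let $\sigma$ be the segment from $e^{u_n+i\theta}$ to $e^{v_n+i\theta}$. Let $p_j$ be the preimages of its initial point under $f^n$ on $\gamma_n$, numbered cyclically, and let $\sigma_j$ be the lift of $\sigma$ under $f^n$ that starts at $p_j$. The arcs $\sigma_j$ are disjoint and join the two boundary curves of $Y_n$. They divide $Y_n$ into closed quadrilaterals $Q_j$, which we call {\it cells}, where $Q_j$ lies between $\sigma_j$ and $\sigma_{j+1}$.

The covering in~(ii) has a cyclic group of deck transformations. This group preserves $f^n$, and it has a generator that sends $p_j$ to $p_{j+d_n}$, and hence $Q_j$ to $Q_{j+d_n}$. Since $f$ has at most $\nu$ zeros in $B_n$, it follows that
\begin{equation}\label{zeros}
\text{any $d_n$ consecutive cells contain at most $\nu$ zeros of $f^n$ in total.}
\end{equation}

\begin{lemma}\label{small}
There is a constant $C_2$, independent of $n$, with the following property. If $\alpha$ is a path in $Y_n$ that contains no zero of $f^n$, and
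\begin{equation}\label{windbound}
\wind f^n(\alpha)<2\pi\lfloor d_n/(\nu+1)\rfloor,
\end{equation}
then $\diam\alpha\le C_22^{-n}$.
\end{lemma}
\begin{proof}
Along the inner side of a cell, $\arg f^n$ increases by $2\pi$. Along the outer side it increases by at most $2\pi(\nu+1)$, by~\eqref{zeros} and the argument principle. Along each $\sigma_j$, the function $\log|f^n|$ increases by at most $\log K+2$. The diameter of a cell is at most its perimeter, so \eqref{CS}, \eqref{theta} and~(iii) give
\begin{equation}\label{squares}
\sum_j(\diam Q_j)^2\le Ca_n,
\end{equation}
where $C$ depends only on $\nu$ and $K$.

We claim that $\alpha$ meets at most $d_n+1$ cells. To see this, lift $\alpha$ and the cells to the universal cover of $Y_n$, so that the cells are indexed by $\Z$. If the claim is false, then the lifted path crosses $d_n$ consecutive cells. These contain $\nu+1$ non-overlapping blocks of $l=\lfloor d_n/(\nu+1)\rfloor$ consecutive cells and, by~\eqref{zeros}, one of the blocks contains no zero of $f^n$. On this block there is a continuous branch of $\arg f^n$. It is constant on each of the two ends of the block, and the two values differ by $2\pi l$. Some subpath joins these ends within the block, which contradicts~\eqref{windbound}.

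By the claim,~\eqref{squares} and the Cauchy--Schwarz inequality,
\[
(\diam\alpha)^2\le C(d_n+1)a_n\le\frac{3C(C_1\ell_{n-1}+1)}{c_1\ell_{n-1}}\area Y_{n-1}.
\]
Since $\area Y_{n-1}\le4^{1-n}\area Y_0$, the result follows.
\end{proof}

We can now compare $\gamma_n$ with $\gamma_{n+1}$. By~(ii), $\gamma_{n+1}$ is a component of $f^{-n}(\Gamma)\cap Y_n$, where $\Gamma=\partial G(u_{n+1})$. Let $\sigma'$ be the part of $\sigma$ up to its first intersection with $\Gamma$, and let $\sigma_j'$ be the corresponding part of $\sigma_j$. By~\eqref{nested}, $\sigma_j'$ runs through $G_{n+1}(u_{n+1})$ from $p_j$ to a point $q_j\in\gamma_{n+1}$. So the arcs $\sigma_j'$ divide the annulus between $\gamma_n$ and $\gamma_{n+1}$ into quadrilaterals $Q_j'$. We denote the inner and outer sides of $Q_j'$ by $\alpha_j\subset\gamma_n$ and $\beta_j\subset\gamma_{n+1}$.

The deck transformation considered above permutes the components of $f^{-n}(\Gamma)\cap Y_n$ and sends $q_j$ to $q_{j+d_n}$. Thus it preserves $\gamma_{n+1}$ and sends $Q_j'$ to $Q'_{j+d_n}$. Hence $f^{n-1}$ is injective in the interior of $Q_j'$, so $Q_j'$ contains at most $\nu$ zeros of $f^n$. By the argument principle, $f^n(\beta_j)$ goes at most $\nu+1$ times round $\Gamma$. Now $\log r_n\le k\ell_{n-1}\le kd_n\log K$, by~(i) and Lemma~\ref{radii}. So~(iv) and~\eqref{constants} give
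\[
\wind f^n(\beta_j)\le(\nu+1)\eta\log r_n\le\frac{d_n}{\nu+1}\,.
\]
Also, $\wind f^n(\alpha_j)=2\pi$ and $\wind f^n(\sigma_j')=0$. By Lemma~\ref{small}, each of $\alpha_j$, $\beta_j$ and $\sigma_j'$ has diameter at most $C_22^{-n}$.

Given a positively oriented parametrisation of $\gamma_n$ by the unit circle, we parametrise $\gamma_{n+1}$ so that the parameter arc for $\alpha_j$ is mapped onto $\beta_j$, for each~$j$. Then $|\gamma_{n+1}-\gamma_n|\le3C_22^{-n}$. So the curves $\gamma_n$ converge uniformly to a closed path $\gamma\subset\bigcap_nY_n$, which has winding number 1 about each point of $D(r_0)$. For $z\in\gamma$ and $n\ge0$ we have $f^n(z)\in B_{n+1}$, so
\[
|f^n(z)|\ge r_n\ge M^n(r_0),
\]
by Lemma~\ref{radii} and~\eqref{growth}. Thus $\gamma\subset A_R(f)$ if $r_0\ge R$.

A locally connected continuum that separates two points of the sphere contains a Jordan curve that separates them \cite[Chapter~VI]{Wh}. So $\gamma$ contains a Jordan curve that surrounds $D(r_0)$. Since $r_0$ can be arbitrarily large, part~(a) follows from Lemma~\ref{known}.

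To prove part~(b), it is enough to show that $\gamma\subset J(f)$. For all large $n$, any given neighbourhood of a point of $\gamma$ contains one of the arcs $\alpha_j$ of $\gamma_n$, and $f^n$ maps this arc onto the circle $|z|=e^{u_n}$. So if $\gamma$ meets $F(f)$, then $F(f)$ contains arbitrarily large circles about $0$, and hence has a {\mconn} component. This completes the proof of Theorem~\ref{general}.

\section{Proof of Theorem~\ref{barrier}}

We begin with two lemmas about the crooked maps that are used to construct the pseudo-arc; see Bing~\cite{Bi}. The idea is classical, but we give proofs of the versions that we need. In this section, intervals are closed and non-degenerate. We say that a continuous map $\psi:[0,1]\to\R$ is {\it $(n,\tau)$-crooked} if every interval $I\subset[0,1]$ contains $n$ disjoint intervals $I_j$ with $|\psi(I_j)|\ge|\psi(I)|-\tau$, where $|\cdot|$ denotes length.

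\begin{lemma}\label{crooked}
For $n\in\N$ and $\tau>0$, there is an $(n,\tau)$-crooked map $\phi:[0,1]\to[0,1]$ such that $\phi^{-1}(0)=\{0\}$ and $\phi^{-1}(1)=\{1\}$.
\end{lemma}
\begin{proof}
We define maps $\phi_m:[0,1]\to[0,m]$ as follows. For $m=1,2$, let $\phi_m(x)=mx$. For $m\ge3$, let $\phi_m$ be given on the three thirds of $[0,1]$ by
\[
\phi_{m-1}(3x),\qquad m-1-\phi_{m-2}(3x-1),\qquad 1+\phi_{m-1}(3x-2),
\]
respectively. Then $\phi_m$ is constant on no interval, and it takes the values $0$ and $m$ only at $0$ and $1$, respectively.

We show by induction that $\phi_m$ is $(2,2)$-crooked, which is trivial for $m\le2$. Let $m\ge3$ and $I=[a,b]$. By shrinking $I$, we may assume that the extreme values of $\phi_m$ on $I$ are taken at $a$ and $b$. If $a\ge1/3$, or $b\le2/3$, or $\phi_m(I)=[1,m-1]$, then $\phi_m(I)$ is the image of the part of $I$ in a single third, and the inductive hypothesis applies. In the remaining case $\phi_m(a)\le1$ and $\phi_m(b)\ge m-1$, so the images of $[a,1/3]$ and $[2/3,b]$ both contain $[1,m-1]$.

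It follows that $\phi_m$ is $(2^n,2n)$-crooked, so we can take $\phi=\phi_m/m$ with $m\ge2n/\tau$.
\end{proof}

By a {\it simple path} we mean a parametrisation by $[0,1]$ of an arc or a Jordan curve.

\begin{lemma}\label{copy}
Let $\alpha$ be a simple path, let $\Omega$ be an open set containing $\alpha((0,1))$, and let $n\in\N$ and $0<\tau<1$. Then there exist a simple path $\beta$ with the same endpoints as $\alpha$, and an $(n,\tau)$-crooked map $\psi:[0,1]\to[0,1]$ that fixes $0$ and~$1$, such that $\beta((0,1))\subset\Omega$ and $|\beta-\alpha\circ\psi|<\tau$.
\end{lemma}
\begin{proof}
By the Schoenflies theorem, there is a homeomorphism $h$ of $\C$ such that $h(x)=\alpha(x)$, for $\tau/8\le x\le1-\tau/8$. Let $J=[\tau/4,1-\tau/4]$. For small $\kappa>0$, the set $h(J\times[0,\kappa])$ lies in $\Omega$ and meets $\alpha$ only in $h(J)$.

Let $\phi:[0,1]\to J$ be an $(n,\tau/2)$-crooked map obtained from Lemma~\ref{crooked} by rescaling. The path $x\mapsto\phi(x)+i\kappa x$, followed by the right-hand side of the rectangle $J\times[0,\kappa]$, is an arc in this rectangle that joins the ends of $J$. We obtain $\beta$ from $\alpha$ by replacing $h(J)$ with the image of this arc under $h$. Correspondingly, $\psi$ first increases from $0$ to $\tau/4$, then follows $\phi$, then is constant, and finally increases from $1-\tau/4$ to $1$. This map is $(n,\tau)$-crooked, and $|\beta-\alpha\circ\psi|<\tau$ if $\kappa$ is small enough.
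\end{proof}

The plan for Theorem~\ref{barrier} is to cut the annulus $V\setminus P^{-1}(\overline V)$ along an arc, and to let $B$ fill nearly all of what remains. A path that avoids the preimages of $B$ must then follow the preimages of $\partial V$ and of the cut. We make these two curves wind round~$0$ so many times that the relevant preimages have large diameter, and we also make them crooked.

Put $\delta=\eps/5$ and $\eta=\delta/30$. The compact sets $P^{-t}(\overline D(s))$ decrease to a totally disconnected set, so we can choose $T$ such that all components of $P^{-T}(\overline D(s))$ have diameter less than $\delta$. Let $\Sigma$ be the union of the forward orbits of the critical values of $P$, including the critical values themselves. Then $\Sigma$ has no finite limit point, and each $P^t$ is a covering map over $\C\setminus\Sigma$. Choose a closed round annulus $S\subset A(s/2,s)\setminus\Sigma$ centred at $0$, so thin that each lift of a radial segment of $S$ under $P^t$, $0\le t\le T$, has diameter less than $\eta$.

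Suppose that $\alpha$ is a simple path that avoids $\Sigma$. If we apply Lemma~\ref{copy} with $\tau$ sufficiently small, then we can lift the linear homotopy from $\alpha\circ\psi$ to $\beta$. We find that, whenever $\tilde\alpha$ and $\tilde\beta$ are lifts of $\alpha$ and $\beta$ under $P^t$, $0\le t\le T$, with the same initial point, we have
\begin{equation}\label{lifts}
|\tilde\beta-\tilde\alpha\circ\psi|<\eta,\qquad\text{and}\qquad|\tilde\alpha(x)-\tilde\alpha(y)|<\eta\;\text{ for }|x-y|\le\tau.
\end{equation}
We then call $\beta$ a {\it crooked copy} of $\alpha$.

Let $\Theta=2\pi(\deg P)^T$. In the interior of the outer half of $S$, choose a Jordan curve $\alpha_1$ that surrounds $0$ and has a subarc along which $\arg z$ changes by $\Theta$. (For example, apply the map $z\mapsto ze^{ic|z|}$, with $c$ large, to a circle not centred at $0$.) Let $\beta_1$ be a crooked copy of $\alpha_1$ that lies in the same open annulus and also surrounds~$0$. Let $V$ be the domain inside $\beta_1$. Since $V$ contains the critical values of $P$, the set $V'=P^{-1}(V)$ is a Jordan domain, and $\overline{V'}\subset D(s/2)\setminus\Delta$.

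Let $v=\beta_1(0)$ and take $v'\in P^{-1}(v)$. Choose an arc $\alpha_2$ from $v$ to $v'$ which, apart from its ends, lies in
\[
\Omega=V\setminus(\overline{V'}\cup\Delta\cup\Sigma).
\]
We require that $\alpha_2$ first runs through $S$ to the inner half of $S$, and then follows a spiral there along which $\arg z$ changes by $\Theta$. Let $\beta_2$ be a crooked copy of $\alpha_2$ with $\beta_2((0,1))\subset\Omega$. Then
\[
U=V\setminus(\overline{V'}\cup\beta_2)
\]
is a simply connected domain that contains $\Delta$. Since $\Sigma$ does not meet $\partial V'$ or $\beta_2$, the last point in $V$ on the orbit of each critical value lies in $U$.

We call a component of $P^{-t}(V)$ a {\it piece of depth} $t$. The pieces of a given depth are Jordan domains with disjoint closures, and the closure of each piece of depth $t+1$ lies in a piece of depth $t$. A piece is {\it large} if its diameter is at least $\delta$, and {\it small} otherwise. Thus $V$ is large, and every large piece has depth less than $T$.

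If $W$ is a large piece of depth $t$, then we call the lifts of $\beta_1$ and $\beta_2$ under $P^t$ that lie in $\overline W$ {\it edges}. The lifts of $\beta_1$ make up $\partial W$, and each lift of $\beta_2$ joins $\partial W$ to the boundary of a piece of depth $t+1$. By a {\it node} we mean either a point of $P^{-t}(v)\cap\partial W$, for such a piece $W$, or the closure of a small piece that is maximal with respect to inclusion. Let $Z$ be the union of all the edges and nodes.

There are finitely many nodes, and they are disjoint compact sets of diameter less than $\delta$. Since $P(v')=v$, the ends of each edge lie in nodes. The components of the complement of the nodes in $Z$ are the {\it open edges}, that is, the edges without their ends. Also,
\begin{equation}\label{cover}
\overline V\setminus Z\subset\bigcup_{t=0}^TP^{-t}(U).
\end{equation}
Indeed, let $z\in\overline V\setminus Z$, and let $t$ be the greatest depth of a large piece whose closure contains $z$. Then $P^t(z)\notin\overline{V'}$ because $z$ lies in no node, and $P^t(z)\notin\beta_1\cup\beta_2$ because $z$ lies in no edge.

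\begin{lemma}\label{paths}
Every path $\gamma$ in $Z$ with $\diam\gamma\ge4\delta$ has $n$ disjoint subpaths of diameter at least $\delta-11\eta$.
\end{lemma}
\begin{proof}
We first show that each edge has diameter at least $\delta-4\eta$. Let $\tilde\beta$ be an edge belonging to a large piece $W$ of depth $t$, and let $\tilde\alpha$ be the corresponding lift of $\alpha_1$ or $\alpha_2$. The component $\tilde S$ of $P^{-t}(S)$ that contains $\partial W$ is a covering of $S$ of degree at most $(\deg P)^T$. Now $\tilde\alpha$ has a subarc in $\tilde S$ along which $\arg P^t$ changes by $\Theta$, so it meets every lift in $\tilde S$ of a radial segment of $S$. Hence each point of $\partial W$ is within $\eta$ of $\tilde\alpha$, and so within $2\eta$ of $\tilde\beta$, by~\eqref{lifts}. Thus $\diam\tilde\beta\ge\delta-4\eta$.

Next, $\gamma$ has a subpath $\gamma'$ in an open edge with $\diam\gamma'\ge\delta-5\eta$. For if $\gamma$ meets two different nodes, then it runs through the whole of some open edge. Otherwise, since $\diam\gamma\ge4\delta$, some point of $\gamma$ is at distance more than $\delta$ from any node that $\gamma$ meets, and we take a subpath of diameter $\delta$ through this point.

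Write $\gamma'=\tilde\beta\circ\chi$, where $\tilde\beta$ is an edge and $\chi$ is a continuous map onto an interval $I\subset(0,1)$. Let $I_1,\ldots,I_n$ be the disjoint subintervals of $I$ given by the crookedness of $\psi$. Each point of $\psi(I)$ is within $\tau$ of $\psi(I_j)$. So, by~\eqref{lifts}, each point of $\tilde\beta(I)$ is within $3\eta$ of $\tilde\beta(I_j)$, and hence
\[
\diam\tilde\beta(I_j)\ge\diam\gamma'-6\eta\ge\delta-11\eta.
\]
Each $I_j$ is the image of some interval under $\chi$, and these intervals are necessarily disjoint. They give the required subpaths.
\end{proof}

The set $Z$ is a finite union of arcs and closed Jordan domains, so it is compact and locally connected. Hence sufficiently close points of $Z$ can be joined in $Z$ by a path of diameter less than $\eta/2$. By subdividing paths, we deduce that there exists $\kappa>0$ such that every path in the $\kappa$-neighbourhood of $Z$ is uniformly within $\eta$ of a path in $Z$.

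The open sets $P^{-t}(U)$ are pairwise disjoint. So, by~\eqref{cover}, the compact set $\{z\in\overline V:\dist(z,Z)\ge\kappa\}$ is the union of compact sets $X_t\subset P^{-t}(U)$, $0\le t\le T$. Since $U$ is simply connected, there is a closed Jordan domain $B\subset U$ that contains $\Delta$, the finite set $\Sigma\cap U$, and all the sets $P^t(X_t)$. Then~(a) holds.

A path as in~(b) lies in the $\kappa$-neighbourhood of $Z$, so it is uniformly within $\eta$ of a path in $Z$, whose diameter is at least $\eps-2\eta>4\delta$. By Lemma~\ref{paths}, the original path has $n$ disjoint subpaths of diameter at least $\delta-13\eta>\eps/10$. This completes the proof of Theorem~\ref{barrier}.

\section{Preliminary results for the proof of Theorem~\ref{negative}}

In order to apply Theorem~\ref{barrier} repeatedly, we need to approximate by polynomials all of whose critical points escape. We start with Hilbert's lemniscate theorem. The version below is given by the usual proof with Fekete polynomials, whose zeros lie in $L$; see \cite[Theorem~5.1]{LY}, for example.

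\begin{lemma}\label{Hilbert}
Let $L$ be a finite union of disjoint closed Jordan domains, and let $O$ be an open set containing $L$. Then there is a polynomial $q$, with all its zeros in $L$, such that $|q|<1$ on $L$ and $|q|>1$ outside $O$.
\end{lemma}

By multiplying $q$ by a constant close to 1, we can also arrange that $\{|q|=1\}$ avoids the critical points of $q$ and any given countable set. If $L$ is connected, then so is $\{|q|<1\}$, since each of its components contains a zero of $q$. In this case $\{|q|<1\}$ contains all the critical points of $q$, by the Riemann--Hurwitz formula.

The next lemma combines classical interpolation on lemniscates \cite[Chapter~III]{Wa} with the use of high powers of $q$, as in the work of Lindsey and Younsi~\cite{LY}. A different form of Runge's theorem with control of the critical values is due to Bishop and Lazebnik~\cite{BL}.

\begin{lemma}\label{approx}
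Let $q$ be a non-constant polynomial with no critical points on $\{|q|=1\}$, and let $g$ be analytic in a neighbourhood of $\Lambda=\{|q|\le1\}$. Suppose that, for each $c\in\partial\Lambda$ and for each zero $c$ of $g'$ in $\Lambda$, there exists $j\ge1$ such that
\begin{equation}\label{leave}
g^i(c)\in\inter\Lambda\;\text{ for } 1\le i<j,\qquad\text{and}\qquad g^j(c)\notin\Lambda.
\end{equation}
Then there are polynomials $F_N$, $N\in\N$, with the following properties:
\begin{itemize}
\item[(a)] $F_N\to g$ locally uniformly in $\inter\Lambda$;
\item[(b)] $|F_N(z)|/(1+|z|)\to\infty$ uniformly outside each neighbourhood of $\Lambda$;
\item[(c)] for large $N$, we have $\deg F_N\ge2$ and all the critical points of $F_N$ tend to $\infty$ under iteration;
\item[(d)] if $q$ has no critical points outside $\Lambda$, then the critical values of $F_N$ are bounded independently of $N$.
\end{itemize}
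\end{lemma}
\begin{proof}
Choose $\rho_0>1$ such that $g$ is analytic on $\{|q|\le\rho_0\}$ and $q'\ne0$ on $\{1\le|q|\le\rho_0\}$. For $1<\rho\le\rho_0$, put
\[
F_N(z)=q(z)^N+\frac1{2\pi i}\int_{|q(\zeta)|=\rho}\frac{g(\zeta)}{q(\zeta)^N}\,\frac{q(\zeta)^N-q(z)^N}{\zeta-z}\,d\zeta.
\]
This is a polynomial of degree $N\deg q$ which does not depend on $\rho$. Let
\[
e_{N,\rho}(z)=\frac1{2\pi i}\int_{|q(\zeta)|=\rho}\frac{g(\zeta)\,d\zeta}{q(\zeta)^N(\zeta-z)}\,.
\]
On each closed set disjoint from the contour, $e_{N,\rho}(z)$ and $(1+|z|)e_{N,\rho}'(z)$ tend to $0$ uniformly as $N\to\infty$. Let $1<\rho<\rho_1<\rho_0$. By Cauchy's formula,
\begin{align}
F_N(z)&=g(z)+q(z)^N(1-e_{N,\rho_0}(z)),&&\text{for }|q(z)|\le\rho_1,\label{inside}\\
F_N(z)&=q(z)^N(1-e_{N,\rho}(z)),&&\text{for }|q(z)|\ge\rho_1.\label{outside}
\end{align}
Since $\rho_1$ can be arbitrarily close to 1, parts~(a) and~(b) follow.

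Now let $c_N$ be a critical point of $F_N$, for each $N$ in some sequence tending to $\infty$. By~\eqref{outside},
\[
\frac{F_N'(z)}{F_N(z)}=N\frac{q'(z)}{q(z)}+\frac{o(1)}{1+|z|}\,,\quad\text{uniformly for }|q(z)|\ge\rho_1.
\]
So, after passing to a subsequence, $c_N$ tends to a point $c$ that either lies in $\Lambda$ or is a critical point of $q$.

If $c\in\inter\Lambda$, then $g'(c)=0$ and $F_N(c_N)\to g(c)$, by~(a). If $c\in\partial\Lambda$, then $q'(c)\ne0$, and differentiating~\eqref{inside} gives $q(c_N)^N=O(1/N)$. So again $F_N(c_N)\to g(c)$. This proves~(d).

It also follows, by~(a) and~\eqref{leave}, that in every case there exists $j\ge0$ such that the $j$th iterate of $F_N$ at $c_N$ tends to a point outside $\Lambda$. But~(b) shows that, for large $N$, every point outside a given neighbourhood of $\Lambda$ tends to $\infty$ under iteration of $F_N$. So there is no sequence of critical points $c_N$ with bounded orbits, and this proves~(c).
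\end{proof}

\section{Proof of Theorem~\ref{negative}}

We construct admissible triples $(P_n,s_n,\Delta_n)$, $n\ge1$, such that each $P_n$ has a fixed point in $D(1)$, and we take $f$ to be the limit of the polynomials $P_n$. At each step we apply Theorem~\ref{barrier}, and then modify $P_n$ so that $B$ is mapped close to the origin, and later into $\Delta_{n+1}$. The preimages of $B$ will then consist of non-escaping points in $F(f)$. A second modification makes the new polynomial extremely large on a loop surrounding $B$, and this produces the spider's web.

Let $(\eps_n)$ be a sequence in $(0,1]$ that takes each of the values $1,\frac12,\frac13,\ldots$ infinitely often. We start with
\[
P_1(z)=z^2+10z,\qquad s_1=100,\qquad\Delta_1=\overline D(30,1).
\]
This triple is admissible, since the critical value is $-25$ and $|P_1(z)|\ge10|z|$ for $|z|\ge20$. Also, $P_1(0)=0$.

Suppose that $(P,s,\Delta)=(P_n,s_n,\Delta_n)$ has been constructed. Let $V$, $B$ and $T$ be given by Theorem~\ref{barrier} for this value of $n$ and $\eps=\eps_n$, and put $V'=P^{-1}(V)$. Choose a closed disc $\Delta^*\subset V\setminus(\overline{V'}\cup B)$, with centre $w$. The point $w$ is not an exceptional point of $P$, since it is not fixed. So its backward orbit accumulates at every point of $J(P)$, and in particular at the fixed point in $D(1)$. Thus there exist $a\in D(1)$ and $m\ge1$ such that $P^m(a)=w$.

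Let $H$ be a Jordan domain such that
\[
\overline D(s/2)\cup B\cup\Delta^*\subset H\quad\text{and}\quad\overline H\subset V,
\]
and put $W_n=P^{-1}(H)$. Then $W_n$ is a Jordan domain and $\overline{W_n}\subset V'\subset H$. Hence
\begin{equation}\label{earlier}
P^{-t}(H)\subset W_n,\quad\text{for } t\ge1.
\end{equation}
Choose open sets $O_1\supset B$ and $O_2\supset\Delta^*$ such that $V'$, $O_1$ and $O_2$ are disjoint and their union $O$ satisfies $\overline O\subset H$. Then choose a closed Jordan domain $L_n$ and a Jordan domain $\Omega_n$ such that
\[
\overline O\cup\overline D(s/2)\subset\inter L_n,\qquad L_n\subset\Omega_n,\qquad\overline{\Omega_n}\subset H.
\]
Finally, put $\Delta_{n+1}=\overline D(2s,1)$ and define $g$ on $O$ by
\[
g=P\;\text{ on }V',\qquad g=a\;\text{ on }O_1,\qquad g=2s\;\text{ on }O_2.
\]
By~\eqref{earlier}, the function $h=g$ satisfies
\begin{gather}
h(\partial W_n)\cap\overline{\Omega_n}=\emptyset,\label{c1}\\
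h^j(B)\subset D(P^{j-1}(a),1),\quad\text{for }1\le j\le m+1,\label{c2}\\
h^{t+m+2}(P^{-t}(B))\subset\inter\Delta_{n+1},\quad\text{for }0\le t\le T.\label{c3}
\end{gather}
The orbits that occur in these conditions remain in $L=\overline{W_n}\cup B\cup\Delta^*$ until their last step.

We now make the first modification. Take $q$ as in Lemma~\ref{Hilbert} for these sets $L$ and $O$, with no critical points on $\{|q|=1\}$, and let $\Lambda=\{|q|\le1\}$. We check that $g$ satisfies~\eqref{leave}.
\begin{itemize}
\item If $c\in O_2$, then $g(c)=2s\notin\Lambda$.
\item If $c\in O_1$, then $g(c)=a$. The orbit of $a$ stays in $W_n$ until it reaches $w$, and it then leaves $\Lambda$.
\item If $c\in V'$ is a critical point of $P$, then its orbit stays in $W_n$ until it reaches $B$, by Theorem~\ref{barrier} part~(a) and~\eqref{earlier}. It then follows the orbit of $a$.
\item If $c\in\partial\Lambda\cap V'$, then $c\notin W_n$, so $g(c)\notin H$ and hence $g(c)\notin\Lambda$.
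\end{itemize}
So Lemma~\ref{approx} gives a polynomial $F$ whose critical points all escape, which is as close as we wish to $g$ in a neighbourhood of $L$, and which satisfies $|F|>s$ outside $O$. In particular, we can assume that $h=F$ satisfies \eqref{c1}--\eqref{c3}, with the orbits concerned remaining in $O$ until their last step. The fixed point of $P$ in $D(1)$ lies in $W_n$, so by Hurwitz's theorem we can also assume that $F$ has a fixed point in $D(1)$.

For the second modification, apply Lemma~\ref{Hilbert} to the sets $L_n$ and $\Omega_n$. This gives a polynomial $q_1$ such that $\Lambda_1=\{|q_1|\le1\}$ lies in $\Omega_n$, and its interior contains $L_n$ and all the critical points of $q_1$. We can assume that $\partial\Lambda_1$ avoids the critical orbits of $F$. Since these orbits tend to $\infty$, and $|F|>s$ on $\partial\Lambda_1$, we can apply Lemma~\ref{approx} to $q_1$ and $F$. Let $F_N$ be the resulting polynomials. By part~(d) of that lemma, we can choose $s_{n+1}$ so large that $D(s_{n+1}/2)$ contains $\overline D(2s+1)$, $F(L_n)$ and the critical values of all the $F_N$.

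We put $P_{n+1}=F_N$, where $N$ is so large that
\begin{itemize}
\item $P_{n+1}$ has a fixed point in $D(1)$ and all its critical points escape;
\item $|P_{n+1}|>s_{n+1}$ outside $\Omega_n$;
\item $h=P_{n+1}$ satisfies \eqref{c1}--\eqref{c3}, again with orbits in $O$, and also
\begin{equation}\label{c4}
h(L_n)\subset D(s_{n+1}/2).
\end{equation}
\end{itemize}
Then $P_{n+1}^{-1}(\overline D(s_{n+1}))\subset\Omega_n\subset D(s)$, so $(P_{n+1},s_{n+1},\Delta_{n+1})$ is admissible. This completes the inductive step. Whatever choices are made at the next step, we shall have
\begin{equation}\label{chain}
\overline{W_n}\cup\overline D(s_n/2)\subset L_n\subset W_{n+1}\subset\Omega_n.
\end{equation}

There exists $\delta_n\in(0,1)$ such that \eqref{c1}--\eqref{c4} hold for every entire function $h$ with $|h-P_{n+1}|\le\delta_n$ on $L_n$. Since $P_{n+1}$ can be taken as close as we wish to $P_n$ on $\overline{W_n}$, we can arrange that
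\[
|P_{n+1}-P_n|\le2^{-n}\min\{\delta_1,\ldots,\delta_{n-1}\}\;\text{ on }\overline{W_n},\quad\text{for } n\ge2.
\]
By~\eqref{chain} and the fact that $s_n\to\infty$, the polynomials $P_n$ then converge locally uniformly to an entire function $f$, and $h=f$ satisfies \eqref{c1}--\eqref{c4} at every step of the construction.

We first prove parts~(b) and~(c). At step $n$ we have $\Delta_n\subset B$. So, by~\eqref{c2} and~\eqref{c3}, $f(\Delta_n)\subset D(2)$ and some iterate of $f$ maps $\Delta_n$ into $\inter\Delta_{n+1}$. Moreover, all the forward images of $\Delta_n$ have diameter at most 2. Hence $\inter\Delta_n\subset F(f)$, and the orbits of points of $\Delta_n$ are unbounded but do not tend to $\infty$. No polynomial has such orbits, so $f$ is transcendental. Such orbits also do not occur in periodic or preperiodic Fatou components~\cite{wB93}. Therefore the discs $\inter\Delta_n$ all lie in the grand orbit ${\mathcal U}$ of a single wandering domain, and ${\mathcal U}\cap I(f)=\emptyset$.

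Let $\gamma$ be any non-constant path, and choose $k\in\N$ such that $\diam\gamma\ge1/k$. By uniform continuity, there is a bound for the number of disjoint subpaths of $\gamma$ of diameter at least $1/(10k)$. Choose $n$ greater than this bound such that $\eps_n=1/k$ and $\gamma\subset D(s_n/2)$. By Theorem~\ref{barrier} part~(b), $\gamma$ meets one of the sets $P^{-t}(B)$, $0\le t\le T$, from step $n$. So $\gamma$ meets ${\mathcal U}$, by~\eqref{c3}.

Thus ${\mathcal U}$ meets every arc in the plane. It follows that $J(f)$ contains no arc, that $F(f)={\mathcal U}$, and that $I(f)\subset J(f)$. This proves parts~(b) and~(c).

Since $F(f)\cap I(f)=\emptyset$, there are no {\mconn} Fatou components, by Lemma~\ref{known} part~(b). So, to prove part~(a), it is enough by Lemma~\ref{known} to show that the component of $A_R(f)^c$ that contains $0$ is bounded. Choose $p$ such that $s_p/2\ge R$. By~\eqref{c4} and~\eqref{chain}, we have $M(s_n/2)<s_{n+1}/2$ for all $n$, so
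\begin{equation}\label{discs}
f^j(0)\in D(M^j(R))\subset D(s_{p+j}/2)\subset W_{p+j+1},\quad\text{for } j\ge0.
\end{equation}

Suppose that the component is unbounded. Then there is a path $\gamma$ in the open set $A_R(f)^c$ from $0$ to $\partial W_{p+1}$. By~\eqref{c1} and~\eqref{chain}, we have $f(\partial W_n)\cap W_{n+1}=\emptyset$ for all $n$. Together with~\eqref{discs}, this shows by induction that $f^j(\gamma)$ meets $\partial W_{p+j+1}$ for all $j\ge0$. On the other hand, $A_R(f)^c$ is the increasing union of the open sets $\{z:|f^j(z)|<M^j(R)\}$, so $\gamma$ lies in one of them. For this value of $j$ we have $f^j(\gamma)\subset W_{p+j+1}$, by~\eqref{discs}, which is a contradiction. This completes the proof of Theorem~\ref{negative}.

\begin{thebibliography}{99}

\bibitem{iB84} I.N. Baker, Wandering domains in the iteration of entire functions, {\it Proc. London Math. Soc.} (3), 49 (1984), 563--576.

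\bibitem{Ba} P.D. Barry, On a theorem of Besicovitch, {\it Quart. J. Math. Oxford Ser.} (2), 14 (1963), 293--302.

\bibitem{BeR} T.G. Benitez and L. Rempe, A bouquet of pseudo-arcs, arXiv:2105.10391.

\bibitem{wB93} W. Bergweiler, Iteration of meromorphic functions, {\it Bull. Amer. Math. Soc.}, 29 (1993), 151--188.

\bibitem{BH} W. Bergweiler and A. Hinkkanen, On semiconjugation of entire functions, {\it Math. Proc. Camb. Phil. Soc.}, 126 (1999), 565--574.

\bibitem{BR} W. Bergweiler and L. Rempe, The escaping set in transcendental dynamics, arXiv:2507.11370.

\bibitem{Bi} R.H. Bing, Concerning hereditarily indecomposable continua, {\it Pacific J. Math.}, 1 (1951), 43--51.

\bibitem{BL} C.J. Bishop and K. Lazebnik, A geometric approach to polynomial and rational approximation, arXiv:2301.02888.

\bibitem{CG} L. Carleson and T.W. Gamelin, {\it Complex dynamics}, Springer, 1993.

\bibitem{E} A.E. Eremenko, On the iteration of entire functions, {\it Dynamical systems and ergodic theory}, Banach Center Publications 23, Polish Scientific Publishers, Warsaw, 1989, 339--345.

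\bibitem{EL} A.E. Eremenko and M.Yu. Lyubich, Examples of entire functions with pathological dynamics, {\it J. London Math. Soc.} (2), 36 (1987), 458--468.

\bibitem{Ev} V. Evdoridou, Fatou's web, {\it Proc. Amer. Math. Soc.}, 144 (2016), 5227--5240.

\bibitem{Fu} W.H.J. Fuchs, Proof of a conjecture of G. P\'olya concerning gap series, {\it Illinois J. Math.}, 7 (1963), 661--667.

\bibitem{LY} K.A. Lindsey and M. Younsi, Fekete polynomials and shapes of Julia sets, arXiv:1607.05055.

\bibitem{MRW} D. Mart\'{\i}-Pete, L. Rempe and J. Waterman, Eremenko's conjecture, wandering lakes of Wada, and maverick points, arXiv:2108.10256.

\bibitem{MP} H. Mihaljevi\'c-Brandt and J. Peter, Poincar\'e functions with spiders' webs, {\it Proc. Amer. Math. Soc.}, 140 (2012), 3193--3205.

\bibitem{Os} J.W. Osborne, Spiders' webs and locally connected Julia sets of {\tef}s, {\it Ergodic Theory Dynam. Systems}, 33 (2013), 1146--1161.

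\bibitem{PS} L. Pardo-Sim\'on and D.J. Sixsmith, Junction points in the maximum modulus set and Jordan spider's webs, arXiv:2612.29672.

\bibitem{Re16} L. Rempe, Arc-like continua, Julia sets of entire functions, and Eremenko's conjecture, arXiv:1610.06278.

\bibitem{Re24} L. Rempe, Spiders' webs in the Eremenko--Lyubich class, arXiv:2410.20998.

\bibitem{RS12} P.J. Rippon and G.M. Stallard, Fast escaping points of entire functions, {\it Proc. London Math. Soc.} (3), 105 (2012), 787--820.

\bibitem{RS13} P.J. Rippon and G.M. Stallard, Baker's conjecture and Eremenko's conjecture for functions with negative zeros, {\it J. Anal. Math.}, 120 (2013), 291--309.

\bibitem{RRRS} G. Rottenfu{\ss}er, J. R\"uckert, L. Rempe and D. Schleicher, Dynamic rays of bounded-type entire functions, {\it Ann. of Math.}, 173 (2011), 77--125.

\bibitem{Wa} J.L. Walsh, {\it Interpolation and approximation by rational functions in the complex domain}, Amer. Math. Soc. Colloquium Publications 20, 1935.

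\bibitem{Wh} G.T. Whyburn, {\it Analytic topology}, Amer. Math. Soc. Colloquium Publications 28, 1942.

\bibitem{Z} J.-H. Zheng, On multiply-connected Fatou components in iteration of meromorphic functions, {\it J. Math. Anal. Appl.}, 313 (2006), 24--37.

\end{thebibliography}
\end{document}
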